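# A short proof of the Björnberg–Stefánsson theorem on site percolation in half-planar quadrangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnberg and Stefánsson located the site percolation threshold of the uniform infinite half-planar quadrangulation by the sign of a drift $\alpha(p)$, defined through the limit law of an evolving boundary colouring. We observe that this evolution is monotone for a prefix order on words. Their theorem then follows from the strong law of large numbers and Fatou's lemma. Separately, a short count along Richier's exploration gives the threshold $5/9$ for every left boundary colouring with infinitely many black vertices. This recovers their numerical bounds and their result on boundary conditions.

## 1. Introduction

Let $Q$ be the uniform infinite half-planar quadrangulation (UIHPQ), with its simple boundary identified with $\mathbb Z$. Colour the inner vertices independently, white ($\circ$) with probability $p$ and black ($\bullet$) otherwise. On the boundary, $0$ is white, $1,2,\dots$ are black, and $-j$ has colour $x(j)$ for a given word $x\in\{\bullet,\circ\}^{\mathbb N}$.

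Let $C_0$ be the white cluster of $0$, and put
$$\theta^x(p)=\mathbb P(|C_0|=\infty),\qquad p_c^x=\inf\{p:\theta^x(p)>0\}.$$
The usual coupling, applied conditionally on $Q$, shows that $\theta^x$ is nondecreasing. When $x$ is the all-black word $\bullet^\infty$, we write $\theta$ and $p_c$.

Let $Z(2)=\frac43$ and $Z(2m)=\frac{8^m(3m-4)!}{(m-2)!\,(2m)!}$ for $m\ge2$. Define
$$q_{2k}=q_{2k+1}=\frac{Z(2k+2)}{12\cdot54^k}\quad(k\ge0),\qquad q'_k=q_k+\frac83\sum_{\substack{i+j=k\\ i,j\ge1\text{ odd}}}q_iq_j\quad(k\ge2\text{ even}).$$

Björnberg and Stefánsson [3] explore $Q$ one face at a time (Rule A below). They record the colours on the left part of the current boundary as a word $X_n$, the *mixed boundary*, starting from $X_0=\bullet^\infty$. Their main theorem [3, Theorem 1.3] is the following.

**Theorem 1.** *For every $p\in[0,1]$, the word $X_n$ converges in law to a random word $\xi^{(p)}$. Put*
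$$\alpha(p)=\frac38p^2+\frac58p-\frac12+\Big(p+\frac13\Big)\sum_{k\ge1\text{ odd}}q_k\,\mathbb P\big(\xi^{(p)}(k+1)=\circ\big)+\sum_{k\ge2\text{ even}}q'_k\,\mathbb P\big(\xi^{(p)}(k+1)=\circ\big).$$
*Then*
$$\sup\{p\in[0,1]:\alpha(p)<0\}\ \le\ p_c\ \le\ \inf\{p\in[0,1]:\alpha(p)>0\}.$$

### Previous results

In [3], Theorem 1 and a computer calculation give $0.5511\le p_c\le0.5581$. That paper also shows that the threshold is the same for all *amenable* random words $x$, meaning those stochastically dominated by an i.i.d. word with white density less than $1$.

Independently, Richier [6] used a different and simpler exploration to show that the threshold is $5/9$ for the free (i.i.d.) boundary condition, with no percolation at $5/9$. Budd and Curien [4] extended his method to Boltzmann maps. These arguments do not involve $X_n$ or $\alpha$, so they do not yield Theorem 1. To my knowledge, its only previous proof is the original one.

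### What is new

The proof in [3] makes the mixed boundary stationary, and for this approach it needs:

- the Feller property and the Krylov–Bogolyubov theorem;
- an auxiliary Markov chain, with a case distinction according to its recurrence type;
- domination of the stationary law by a product measure;
- invariance of the threshold under a change of boundary condition, through the matching lattice;
- an ergodic theorem for Markov processes;
- a case-by-case modification of peeling moves.

Our proof uses none of these. It keeps the all-black boundary throughout and rests on one observation: *resetting the mixed boundary to all black can only decrease the number of white vertices gained at each later step.* Resetting at time $1$ gives the limit law. Resetting $K$ steps before the present reduces the drift to the i.i.d. strong law. This use of monotonicity is in the spirit of Loynes's construction for queues [5].

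Section 2 sets up the exploration and Section 3 proves Theorem 1. Section 4, which is independent of Section 3, recovers the other main results of [3] in the following stronger form.

**Theorem 2.** *If $x$ has infinitely many black letters, then $p_c^x=5/9$.*

By averaging, Theorem 2 also holds for a random word, independent of the map and the inner colours, that almost surely has infinitely many black letters. Amenable words qualify, since having only finitely many black letters is an increasing event that is null for the dominating law.

The value $5/9$ and the exploration in Section 4 are Richier's. The new part is a counting argument that treats all these boundary conditions without a transfer from the free one.

## 2. The exploration

### 2.1. Standard facts on peeling

Our only input about random maps is Angel's peeling process [1], as described for the UIHPQ in [2, Sections 2.1–2.3]. The map $Q$ is locally finite and one-ended. We embed it in the half-plane so that bounded sets contain finitely many vertices.

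To *peel* a boundary edge is to reveal the inner face incident to it and to remove this face, together with the finite regions it cuts off. This changes a boundary segment consisting of the peeled edge, $L$ edges to its left and $R$ edges to its right. The segment is replaced by a *new path* with the same endpoints and $N\in\{0,1,2\}$ new vertices. Thus $L$ vertices are swallowed on the left and $R$ on the right.

Suppose each peeled edge is chosen using only the faces and colours already revealed. Then the remaining map is always a UIHPQ independent of the past, and the triples $(L_n,R_n,N_n)$, $n\ge0$, are i.i.d. Their law is symmetric in $L$ and $R$, and $N=2$ forces $L=R=0$. Moreover
$$\mathbb P(N=2)=\tfrac38,\qquad \mathbb P(N=1)=\tfrac14,\qquad \mathbb EL=\mathbb ER=\tfrac12, \tag{1}$$
and for $k\ge1$,
$$\mathbb P(N=1,L=k)=\begin{cases}q_k,&k\text{ odd},\\0,&k\text{ even},\end{cases}\qquad \mathbb P(N=0,L=k)=\begin{cases}q_k/3,&k\text{ odd},\\q'_k,&k\text{ even}.\end{cases} \tag{2}$$

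### 2.2. Gains and losses

Assume that $x$ has infinitely many black letters. The exploration keeps a black boundary vertex, the *pivot*. Initially this is the first black vertex to the left of $0$.

After peeling an edge we may *scan*. This means reading colours leftwards along the new boundary, starting just left of the right endpoint of the new path, until we meet a black vertex. That vertex becomes the pivot. The *gain* $F_n$ of step $n$ is the number of white vertices passed in the scan, or $0$ if there is no scan.

**Rule A** (Björnberg–Stefánsson). Peel the edge to the right of the pivot, then scan. The *loss* is $D_n=R_n$.

**Rule B** (Richier; used only in Section 4). Peel the edge to the left of the pivot. Scan only if the pivot is swallowed, that is, if $R_n\ge1$. The *loss* is $D_n=(R_n-1)^+$.

Under either rule, the boundary strictly to the right of the pivot loses its first $D_n$ vertices and then gains $F_n$ white vertices in front. Let $-S_0$ be the initial pivot, and put
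$$S_n=S_0+\sum_{i<n}(F_i-D_i).$$

The first lemma is the usual link between peeling and percolation. It holds even if the rule changes from step to step.

**Lemma 3.** *If $D_n\ge S_n$ for some $n$, then $C_0$ is finite. Otherwise $|C_0|\ge S_n$ for all $n$.*

*Proof.* Suppose $D_i<S_i$ for all $i<n$. By induction, the boundary to the right of the pivot at time $n$ is a white path of $S_n$ vertices ending at $0$, followed by $1,2,\dots$. This proves the second claim.

Now let $n$ be the first time with $D_n\ge S_n$. The face revealed at step $n$ touches an original boundary vertex $j\ge1$. Every edge peeled so far either is an original boundary edge to the left of $0$, or has an earlier revealed face on its other side.

Draw an arc from $j$ through the last revealed face to the midpoint of its peeled edge. Continue through the earlier face on the other side to the midpoint of that face's peeled edge, and so on. This gives a simple arc that ends on the original boundary to the left of $0$, so it encloses $0$ in a bounded region. It meets the graph only at the black vertex $j$ and at peeled edges, each of which has a black endpoint. Hence no white path leaves this region. ∎

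**Lemma 4.** *Explore with either rule.*

(a) *If $\liminf S_n/n<0$ almost surely, then $\theta^x(p)=0$.*

(b) *If $x=\bullet^\infty$ and $\liminf S_n/n>0$ almost surely, then $\theta(p)>0$.*

*Proof.* (a) If $S_{n+1}\le0$ then $D_n\ge S_n$, so Lemma 3 applies.

(b) The hypothesis forces $p>0$. Since $D_n\le R_n=o(n)$ almost surely, we have $S_n-D_n\to\infty$. So there is an integer $k$ with
$$\mathbb P(2k+S_n>D_n\text{ for all }n)>0.$$
Precede the exploration by $k$ steps of Rule A. With probability $(3p^2/8)^k$, each of them creates two white vertices. These steps then have no losses, add $2k$ to $S$, and change neither the pivot nor the boundary to its left. Neither rule looks at colours to the right of the pivot, so the later gains and losses have the same joint law as before. By Lemma 3, $C_0$ is infinite with positive probability. ∎

## 3. Proof of Theorem 1

Use Rule A with $x=\bullet^\infty$. The mixed boundary $X_n$ is the word of boundary colours at time $n$, read leftwards starting with the pivot. Let $w_n$ be the word of colours of the $N_n$ new vertices, also read leftwards. The *moves* $(L_n,w_n)$ are i.i.d., and $X_{n+1}$ is obtained from $X_n$ by three operations:

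1. delete the first $L_n$ letters;
2. put $w_n$ in front;
3. delete all initial white letters.

The gain $F_n$ is the number of letters deleted in operation 3.

**Monotonicity.** Write $y\preceq z$ if $y=u\bullet^\infty$ for some finite, possibly empty, prefix $u$ of $z$. Operations 1 and 2 preserve this relation.

Operation 3 also preserves it, and deletes no more letters from $y$ than from $z$. Indeed, if $u$ contains a black letter, both words lose the same letters. Otherwise $y$ loses $|u|$ letters and becomes $\bullet^\infty$, while $z$ loses at least $|u|$ letters.

For $m\le n$, let $X_{m,n}$ and $F_{m,n}$ be the word at time $n$ and the gain at step $n$ when we reset the word to $\bullet^\infty$ at time $m$ and use the same moves. Since $\bullet^\infty\preceq X_m$, we get
$$X_{m,n}\preceq X_n,\qquad F_{m,n}\le F_n. \tag{3}$$

**The limit law.** The word $X_{1,n+1}$ has the law of $X_n$, and $X_{1,n+1}\preceq X_{n+1}$. So, for every finite set of positions, the probability that $X_n$ is white on that set is nondecreasing in $n$. By inclusion–exclusion, all finite-dimensional distributions converge. Thus $X_n$ converges in law to a word $\xi^{(p)}$.

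**The mean gain.** Each $X_n$ begins with $\bullet$ and has no two adjacent white letters. Indeed, since $N_n=2$ forces $L_n=0$, operation 2 can create a white pair only in the first two positions, and operation 3 removes it.

Put $I_n=\mathbf 1\{X_n(L_n+1)=\circ\}$. It follows that
$$F_n=\begin{cases}I_n,&N_n=0,\\ \mathbf 1\{w_n=\circ\}\,(1+I_n),&N_n=1,\\ \text{the number of initial white letters of }w_n,&N_n=2.\end{cases}$$
The move at step $n$ is independent of $X_n$, so (1) gives
$$\mathbb EF_n=\tfrac38(p+p^2)+\tfrac14p+\sum_{k\ge1}\Big(p\,\mathbb P(N=1,L=k)+\mathbb P(N=0,L=k)\Big)\,\mathbb P\big(X_n(k+1)=\circ\big).$$
By (2) and dominated convergence,
$$\mathbb EF_n\longrightarrow\alpha(p)+\tfrac12. \tag{4}$$

**The drift.** Let $\Lambda=\liminf_n\frac1n\sum_{i<n}F_i$, and fix $K\ge0$. For $n\ge K$, the variable $F_{n-K,n}$ has the law of $F_K$ and depends only on the moves at steps $n-K,\dots,n$. These variables are therefore i.i.d. along each residue class of $n$ modulo $K+1$. The strong law and (3) give $\Lambda\ge\mathbb EF_K$ almost surely. Letting $K\to\infty$ and using (4), we obtain
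$$\Lambda\ge\alpha(p)+\tfrac12\quad\text{almost surely.}$$
Fatou's lemma and (4) give $\mathbb E\Lambda\le\alpha(p)+\frac12$, so equality holds almost surely. Since $\frac1n\sum_{i<n}R_i\to\frac12$,
$$\liminf_{n\to\infty}\frac{S_n}{n}=\alpha(p)\quad\text{almost surely.}$$

By Lemma 4, $\alpha(p)<0$ implies $\theta(p)=0$, and hence $p\le p_c$. Likewise $\alpha(p)>0$ implies $\theta(p)>0$, and hence $p\ge p_c$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

By monotonicity we may assume $0<p<1$. Use Rule B, and read the colour of a new vertex only when a scan reaches it. For the free boundary condition, $S_n$ is then a random walk, which is the basis of Richier's proof. For general $x$ it is not, so we count vertices instead.

By (1), (2) and symmetry, $\sum_{k\text{ odd}}q_k=\frac18$. Since $q_0=\frac19$, we get
$$\mathbb P(R\ge1)=\tfrac43\cdot\tfrac18+\big(\tfrac18-\tfrac19\big)+\tfrac83\cdot\tfrac1{64}=\tfrac29,\qquad \mathbb ED_n=\tfrac12-\tfrac29=\tfrac5{18}.$$

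At time $n$, the boundary to the left of the pivot consists of some number $W_n$ of unread inner vertices of $Q$, followed by original boundary vertices. Initially $W_0=0$. We will use the following fact:

$(\ast)$ If $W_{i+1}>0$, then the scan at step $i$, if there is one, reads only inner vertices.

During the first $n$ steps, let $M_n$ be the number of scans and $J_n$ the number of inner vertices read. Say $J_n^\circ$ of these vertices are white and $J_n^\bullet$ are black. Each vertex is selected before its colour is seen, so the successive inner colours read form an initial segment of an i.i.d. sequence. As $J_n\le2n$, the strong law gives, almost surely,
$$J_n^\circ=pJ_n+o(n),\quad J_n^\bullet=(1-p)J_n+o(n),\quad M_n=\tfrac29n+o(n),\quad \sum_{i<n}D_i=\tfrac5{18}n+o(n). \tag{5}$$
Every new vertex has been read, has been swallowed on the left, or is counted by $W_n$. Hence
$$J_n+W_n\ \ge\ \sum_{i<n}(N_i-L_i)=\tfrac12n+o(n). \tag{6}$$

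**The case $p<5/9$.** A scan stops at its first black vertex, so $J_n^\bullet\le M_n$. By (5),
$$\limsup\frac{J_n}n\le\frac2{9(1-p)}<\frac12.$$
So $W_n\to\infty$ by (6). By $(\ast)$, only finitely many scans reach the original boundary. Each of them is finite, because $x$ has infinitely many black letters. Thus $\sum_{i<n}F_i=J_n^\circ+O(1)$ almost surely, and
$$\limsup\frac{S_n}n\le\frac p2-\frac5{18}<0.$$
Lemma 4(a) gives $\theta^x(p)=0$.

**The case $p>5/9$.** Since $\theta^x\ge\theta$, we may take $x=\bullet^\infty$. Given $n$, let $m$ be the last time in $\{0,\dots,n\}$ with $W_m=0$. The errors in (5) and (6), evaluated at time $m$, are $o(n)$ uniformly in $m\le n$.

By (6), $J_m\ge m/2-o(n)$. By $(\ast)$, $J_n^\bullet-J_m^\bullet=M_n-M_m$. Therefore
$$J_n\ \ge\ \frac m2+\frac{2(n-m)}{9(1-p)}-o(n)\ \ge\ \frac n2-o(n).$$
Since $\sum_{i<n}F_i\ge J_n^\circ$, it follows that
$$\liminf\frac{S_n}n\ge\frac p2-\frac5{18}>0.$$
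Lemma 4(b) gives $\theta(p)>0$. This proves Theorem 2. ∎

**Remark.** The hypothesis of Theorem 2 is necessary. Suppose $x$ has only finitely many black letters, and peel the edge $(-1,0)$. For odd $k$, with probability $pq_k$ a new white vertex joins $0$ to $-(k+1)$. For large $k$, that vertex lies on an infinite white half-line, so $p_c^x=0$.
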